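\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}
\title[M\"obius disjointness for product flows]{A short proof of M\"obius disjointness for products of rigid systems and affine linear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wei estimated the M\"obius function twisted by a polynomial phase on almost all short arithmetic progressions, and deduced Sarnak's conjecture for products of zero entropy affine linear flows with a class of rigid systems. We give a short proof of both results, with the same bound. Either the phase can be absorbed into the modulus of the progression, or a bilinear argument reduces the estimate to complete exponential sums. No factorization theorem for polynomial sequences is needed. The untwisted estimate is also proved in full from classical results.
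\end{abstract}
\maketitle

\section{Introduction}

The M\"obius function $\mu$ is the multiplicative function with $\mu(p)=-1$ and $\mu(p^k)=0$ for primes $p$ and $k\ge2$. It is expected not to correlate with any sequence of low complexity. Sarnak \cite{Sar} expressed this in terms of \emph{flows}, that is, pairs $(X,T)$ in which $T$ is a continuous self-map of a compact metric space $X$.

\begin{conjecture}[M\"obius Disjointness Conjecture]\label{conj}
If the flow $(X,T)$ has zero topological entropy, then $\sum_{n\le N}\mu(n)f(T^nx)=o(N)$ for all $f\in C(X)$ and $x\in X$.
\end{conjecture}

Two kinds of systems concern us. An \emph{affine linear flow} is a map $x\mapsto Ax+b$ of a compact abelian group, with $A$ an automorphism. Liu and Sarnak \cite{LS} proved the conjecture for these. A measure-preserving system $(X,\nu,T)$ is \emph{rigid} if some sequence of positive powers of $T$ tends strongly to the identity on $L^2(\nu)$. Write $\mathcal M(x;X,T)$ for the set of weak* limits of subsequences of $\frac1N\sum_{n\le N}\delta_{T^nx}$. The first result that we reprove is \cite[Theorem 1.2]{Wei}.

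\begin{theorem}[Wei]\label{flows}
Let $(X_1,T_1)$ be an affine linear flow of zero topological entropy, and let $(X_2,T_2)$ be a flow. Assume that to each $x\in X_2$ and $\nu\in\mathcal M(x;X_2,T_2)$ there correspond sequences of positive integers $h_j,s_j$ such that
\begin{equation}\label{rigid}
\frac{s_j}{\varphi(s_j)}\frac{\log\log h_j}{\log h_j}\to0
\qquad\text{and}\qquad
\frac1{h_j}\sum_{l=1}^{h_j}\|g\circ T_2^{ls_j}-g\|_{L^2(\nu)}^2\to0
\end{equation}
for all $g\in L^2(\nu)$. Then the conclusion of Conjecture \ref{conj} holds for $(X_1\times X_2,T_1\times T_2)$.
\end{theorem}

The arithmetic behind it is the second result, \cite[Theorem 1.3]{Wei}.

\begin{theorem}[Wei]\label{main}
For all integers $s\ge1$, $h\ge3$ and every $P\in\mathbb R[x]$ of degree $d$,
\begin{equation}\label{maineq}
\limsup_{N\to\infty}\frac1{Ns}\sum_{a=1}^s\sum_{n=1}^N
\Bigg|\frac1h\sum_{\substack{n<m\le n+hs\\ m\equiv a\,(s)}}\mu(m)e(P(m))\Bigg|
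\ll_d\frac{s}{\varphi(s)}\frac{\log\log h}{\log h}.
\end{equation}
\end{theorem}

Let us place \eqref{maineq} among earlier work. The case $s=1$ is due to Matom\"aki and Radziwi{\l}{\l} \cite{MR} for $d=0$, to Matom\"aki, Radziwi{\l}{\l} and Tao \cite{MRT} for $d=1$, and to He and Wang \cite{HW} in general; see also \cite{ALR}. For general $s$ and $d=0$, estimates of this type were proved by Kanigowski, Lema\'nczyk and Radziwi{\l}{\l} \cite{KLR}, who applied them to rigid systems, by Klurman, Mangerel and Ter\"av\"ainen \cite{KMT}, and by Wei \cite{Wei2}. The proof of Theorem \ref{main} in \cite{Wei} first establishes a two-parameter version, along progressions, of the Green--Tao factorization theorem \cite{GT}. It then adapts the proof in \cite{KMT} for the major arcs and the equidistribution argument of \cite{HW} for the minor arcs.

Our proof starts from the observation that, for $d=0$, only the primes $p\mid s$ with $p>\log h$ affect the bound. So $s$ may be multiplied by any $q\le\sqrt h$ at the cost of a constant, and the major arcs can be taken very wide. Write $P(x)=\sum\alpha_jx^j$. If $s\alpha_2,\dots,s\alpha_d$ are rational, with denominators at most a small power of $h$, then $e(P(n))$ is nearly periodic with such a period $qs$, whatever $\alpha_1$ is. This is the case $d=0$ again. Otherwise we use the bilinear method of \cite{Kat,BSZ}, with Ramar\'e's identity as in \cite{MRT}. Since $P$ is fixed while $N\to\infty$, one differencing step leads to mean values of polynomial phases over all positive integers, and these are small by theorems of Weyl and Hua. This is carried out in Section \ref{sec3}. For linear phases, duality, Ramar\'e's identity and a passage to the modulus $qs$ are also used by Guo \cite{Guo}.

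The case $d=0$ is proved in Section \ref{sec2}, so that no theorem on short intervals has to be quoted. The method there is that of \cite{MR}, which was extended to progressions in \cite{KLR,KMT}. We shorten it by treating all residue classes with one orthonormal basis, by sifting the integers with only the first range of primes, and by building the other ranges from the top down. Section \ref{sec4} deduces Theorem \ref{flows}, by the same averaging as in \cite{KLR,Wei}. We do not treat the version for finite $N$ and general multiplicative functions in \cite[Theorem 3.1]{Wei}, or the logarithmic results of that paper.

\medskip
\noindent\textbf{Notation.} We put $e(x)=e^{2\pi ix}$ and write $\varphi$ for Euler's function. The letters $p,p',p_i$ denote primes, and $m\equiv a\,(s)$ is congruence modulo $s$. A function is \emph{$1$-bounded} if its modulus is at most $1$. For a set of primes $\cP$, $\omega_{\cP}(n)$ is the number of $p\in\cP$ dividing $n$. Implied constants are absolute unless a dependence is indicated.

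\section{An estimate for nearly periodic sequences}\label{sec2}

For an integer $s\ge1$ and a real $h\ge3$, let $\cU(s,h)$ be the set of $1$-bounded sequences $u$ such that $|u(n+s)-u(n)|\le1/h$ for all $n\ge1$. Define
\[
D(c;s,h)=\limsup_{N\to\infty}\sup_{u\in\cU(s,h)}\frac1N\Big|\sum_{n\le N}c(n)u(n)\Big|,
\qquad
\rho(s,h)=\prod_{\substack{p\mid s\\ p>\log h}}\Big(1-\frac1p\Big)^{-1}.
\]

\begin{theorem}\label{untwisted}
We have $D(\mu;s,h)\ll\rho(s,h)\dfrac{\log\log h}{\log h}$.
\end{theorem}

\subsection{Preparations}
We use five standard results.

\smallskip
\noindent(A) \emph{The upper bound sieve} \cite[Theorem 3.6]{MV}. If $\cP$ is a set of primes not exceeding $\sqrt x$, then $\omega_\cP(n)=0$ for $\ll x\prod_{p\in\cP}(1-1/p)$ integers $n\le x$.

\smallskip
\noindent(B) \emph{The mean value theorem} \cite[Corollary 2]{MVH}. If finitely many reals $\lambda_n$ satisfy $|\lambda_m-\lambda_n|\ge\delta_n>0$ for $m\ne n$, then
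\[
\int_{-T}^T\Big|\sum_nc_ne^{-i\lambda_nt}\Big|^2dt\ll\sum_n(T+\delta_n^{-1})|c_n|^2.
\]

\noindent(C) \emph{The Hal\'asz--Montgomery inequality.} If $T\ge2$ and $E\subset[-T,T]$ has measure $|E|$, then
\[
\int_E\Big|\sum_{n\le M}c_nn^{-it}\Big|^2dt\ll(M+|E|\sqrt T)(\log T)\sum_{n\le M}|c_n|^2.
\]
This is \cite[Theorem 9.6]{IK} for the sets $E\cap(\tau+\mathbb Z)$, integrated over $0\le\tau<1$.

\smallskip
\noindent(D) \emph{The prime number theorem in progressions} (see \cite[Chapter 5]{IK}). For periodic $w$ and $A>0$, we have $\sum_{n\le x}\mu(n)w(n)\ll_{w,A}x(\log x)^{-A}$.

\smallskip
\noindent(E) \emph{The Vinogradov--Korobov estimate} (see \cite[Section 4]{Lic}). For a Dirichlet character $\chi$, for $\exp((\log X)^{5/7})\le y\le z\le X$ and for $|t|\le X$,
\[
\sum_{y<p\le z}\chi(p)p^{-1-it}\ll_\chi\frac{\log X}{1+|t|}+\frac1{(\log X)^2}.
\]

\begin{lemma}[Ramar\'e's identity]\label{ramare}
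Let $\cP$ be a set of primes. Let $f,f^*$ be $1$-bounded, with $f(pm)=-f^*(m)$ whenever $p\in\cP$ and $p\nmid m$. Put $g=-f^*/(1+\omega_\cP)$. Then $\sum_{pm=n,\,p\in\cP}|g(m)|\le1$ for every $n$. If $\omega_\cP(n)\ge1$ and $p^2\nmid n$ for all $p\in\cP$, then
\[
f(n)=\sum_{pm=n,\ p\in\cP}g(m).
\]
\end{lemma}

\begin{proof}
The sums have $\omega_\cP(n)$ terms, and $1+\omega_\cP(n/p)\ge\omega_\cP(n)$, with equality when $p^2\nmid n$.
\end{proof}

For the rest of this section let $X\ge hs$ and
\[
T=\frac X{s\sqrt h}.
\]
Give $\mathbb Z/s\mathbb Z$ its uniform probability measure. The dilations by units are commuting unitary operators on $L^2(\mathbb Z/s\mathbb Z)$, so they have an orthonormal basis $\Psi$ of common eigenfunctions. Thus each $\psi\in\Psi$ has a Dirichlet character $\chi_\psi$ modulo $s$ with
\begin{equation}\label{eigen}
\psi(pm)=\chi_\psi(p)\psi(m)\qquad(p\nmid s,\ m\in\mathbb Z).
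\end{equation}
Let $\Omega=\Psi\times[-T,T]$, with the product of counting measure and Lebesgue measure. For a finitely supported sequence $c$, and a finite set $I$ of primes not dividing $s$, define functions on $\Omega$ by
\[
\wh c(\psi,t)=\sum_nc(n)\psi(n)n^{-1-it},\qquad Q_I(\psi,t)=\sum_{p\in I}\chi_\psi(p)p^{-1-it}.
\]
Parseval's identity for $\Psi$ gives
\begin{equation}\label{parseval}
\int_\Omega|\wh c|^2=s\sum_{a=1}^s\int_{-T}^T\Big|\sum_{n\equiv a\,(s)}c(n)n^{-1-it}\Big|^2dt.
\end{equation}

\begin{lemma}\label{transfer}
If $c$ is $1$-bounded and supported in $(X,2X]$, and $u\in\cU(s,h)$, then
\[
\frac1X\sum_nc(n)u(n)\ll\Big(\int_\Omega|\wh c|^2\Big)^{1/2}+h^{-1/2}.
\]
\end{lemma}

\begin{proof}
For each class $a$ modulo $s$, put $U_a(\log n)=nu(n)/X$ for $n\in(X,2X]$ with $n\equiv a\,(s)$. Put $U_a=0$ outside $(\log X-1,\log X+2)$, and interpolate linearly. Consecutive points $\log n$ are at least $s/(2X)$ apart, and the values there differ by at most $3/h$. So $U_a$ has Lipschitz constant $O(X/(hs))=O(Th^{-1/2})$, and $\|U_a\|_2\ll1$.

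Fix a Schwartz function $\kappa$ of integral $1$ such that $\int\kappa(w)e^{itw}dw=0$ for $|t|\ge1$. By the Lipschitz bound and Fourier inversion,
\[
U_a(y)+O(h^{-1/2})=\int_{\mathbb R}U_a(y-w/T)\kappa(w)\,dw=\int_{-T}^Tv_a(t)e^{-ity}dt,
\]
where $\|v_a\|_2\ll1$ by Plancherel's theorem. Therefore
\[
\frac1X\sum_nc(n)u(n)=\sum_{a=1}^s\int_{-T}^Tv_a(t)\sum_{n\equiv a\,(s)}c(n)n^{-1-it}\,dt+O(h^{-1/2}).
\]
Now apply the Cauchy--Schwarz inequality and \eqref{parseval}.
\end{proof}

The second part of the next lemma is a form of \cite[Lemma 13]{MR}.

\begin{lemma}\label{mean}
\textup{(i)} If $c$ has finite support in $[sT,\infty)$, then $\int_\Omega|\wh c|^2\ll\sum_n|c(n)|^2/n$.

\textup{(ii)} Let $Y\ge2$, let $I\subset(Y,2Y]$ be a set of primes not dividing $s$, and let $b$ be $1$-bounded and supported in $(M,2M]$. If $k\ge1$ is an integer and $Y^kM\ge sT$, then
\[
\int_\Omega|Q_I^k\,\wh b|^2\ll k^k.
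\]
\end{lemma}

\begin{proof}
For (i), apply (B) in \eqref{parseval} with $\lambda_n=\log n$ and $\delta_n=s/(n+s)$.

For (ii), \eqref{eigen} gives $Q_I^k\wh b=\wh c$, where $c(n)$ is the sum of $b(m)$ over the factorizations $n=p_1\cdots p_km$ with all $p_i\in I$. For such a factorization,
\[
|c(n)|\le\omega_I(n)^k\le(k+\omega_I(m))^k\le k^k3^{\omega_I(m)}.
\]
Use this for one factor of $|c(n)|^2$ and expand the other. Since $\sum_{p\in I}1/p\le1$,
\[
\sum_n\frac{|c(n)|^2}n\le\frac{k^k}M\sum_{m\le2M}\prod_{p\in I}(1+2\cdot1_{p\mid m})\le2k^k\prod_{p\in I}\Big(1+\frac2p\Big)\ll k^k.
\]
Part (i) finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{untwisted}}
As $D(\mu;s,h)\le1$, we may assume that $h$ exceeds a large absolute constant. Write $L=\log h$ and $\rho=\rho(s,h)$. We keep $s,h$ fixed and let $X\to\infty$.

\smallskip
\emph{Step 1: ranges of primes.} By taking repeated square roots, choose $J\ge1$ and $W_0,\dots,W_J$ with
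\[
W_J=(\log X)^{1/7},\qquad W_j=W_{j-1}^2,\qquad L^2<W_0\le L^4.
\]
Let $\cP_j$ be the set of primes $p\nmid s$ in $(y_j,z_j]$, where
\[
(y_0,z_0]=(L^{4000},\sqrt h\,],\qquad(y_j,z_j]=(\exp(W_j^5),\exp(W_j^6)]\quad(1\le j\le J).
\]
Note that $z_{j-1}\le y_j$. With $\eps_j=2^{-j}/10$ we have, for $0\le j\le J$,
\begin{equation}\label{sizes}
\log z_j\le W_j^6,\qquad\eps_jW_j\ge1,\qquad y_j^{\eps_j}\ge W_j^{100}.
\end{equation}
By (A) and Mertens' theorem,
\begin{equation}\label{sieve}
\#\{n\le2X:\omega_{\cP_j}(n)=0\}\ll\rho X\frac{\log y_j}{\log z_j}.
\end{equation}
Let $f(n)=\mu(n)1_{\omega_{\cP_0}(n)\ge1}$ and $F=\wh{f1_{(X,2X]}}$. We shall show that
\begin{equation}\label{goal}
\int_\Omega|F|^2\ll\rho L^{-2}+o(1).
\end{equation}
Granting this, Lemma \ref{transfer} and the case $j=0$ of \eqref{sieve} give
\[
\frac1X\sum_{X<n\le2X}\mu(n)u(n)\ll\rho\frac{\log L}L+o(1)
\]
uniformly in $u\in\cU(s,h)$. The theorem follows by summing over dyadic intervals.

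\smallskip
\emph{Step 2: factoring $F$.} Cut $\cP_j$ into \emph{blocks of level $j$}, namely the sets $I=\cP_j\cap(Y,Ye^{1/W_j}]$ with $Y=y_je^{r/W_j}<z_j$ and $r=0,1,\dots$. There are at most $W_j^7$ of them. We always write $Y,Y'$ for the left endpoints attached to blocks $I,I'$. Let $g_j$ be given by Lemma \ref{ramare} for $f$ and $\cP_j$, with $f^*=\mu$ if $j=0$ and $f^*=f$ otherwise. Put
\[
R_I(\psi,t)=\sum_{X/Y<m\le2X/Y}g_j(m)\psi(m)m^{-1-it}.
\]
By \eqref{eigen} and Lemma \ref{ramare}, the sum of $Q_IR_I$ over the blocks of level $j$ equals $\wh c$, where $c$ is $1$-bounded and supported in $(X,2Xe^{1/W_j}]$. If $Xe^{1/W_j}<n\le2X$, the restriction on $m=n/p$ holds automatically. For such $n$ we have $c(n)=f(n)$, unless $p^2\mid n$ for some $p\in\cP_j$, or $j\ge1$ and $\omega_{\cP_j}(n)=0$. So by \eqref{sizes} and \eqref{sieve}, $c$ differs from $f1_{(X,2X]}$ at $O(\rho X/W_j)$ integers. Lemma \ref{mean}(i) and the triangle inequality give, for measurable $\Omega'\subset\Omega$,
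\begin{equation}\label{factor}
\int_{\Omega'}|F|^2\ll\frac\rho{W_j}+W_j^{14}\max_{I\text{ of level }j}\int_{\Omega'}|Q_IR_I|^2.
\end{equation}

\smallskip
\emph{Step 3: the first level with cancellation.} Put $\sigma_j=\eps_0+\dots+\eps_j<1/5$. Call a block $I$ of level $j$ \emph{large} at a point of $\Omega$ if $|Q_I|>Y^{-\sigma_j}$ there. Let $\Omega_j$ be the set of points at which $j$ is the first level with no large block. We claim that every block $I$ of level $j$ satisfies
\begin{equation}\label{claim}
\int_{\Omega_j}|Q_IR_I|^2\ll W_j^7Y^{-\eps_j}.
\end{equation}
For $j=0$ this follows from Lemma \ref{mean}(i), because $X/Y\ge X/\sqrt h=sT$.

Let $j\ge1$. For each block $I'$ of level $j-1$ put $k=k(I')=\lceil\log Y/\log Y'\rceil$, so that $Y\le(Y')^k\le YY'\le Y^2$. By \eqref{sizes},
\[
k\le\log Y\le W_{j-1}^{12}\le(Y')^{\eps_j/4},\qquad
\log Y'\le W_j^3\le\tfrac12\eps_j\log Y.
\]
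Thus $k^k$ and $Y'$ are both at most $Y^{\eps_j/2}$. At each point of $\Omega_j$ we have $|Q_I|\le Y^{-\sigma_j}$, while some $I'$ is large and hence satisfies $|Q_{I'}|^{2k}\ge Y^{-2\sigma_{j-1}}/Y'$. By Lemma \ref{mean}(ii) with $M=X/Y$,
\[
\int_{\Omega_j}|Q_IR_I|^2\le Y^{-2\eps_j}\sum_{I'}Y'\int_\Omega|Q_{I'}^kR_I|^2
\ll Y^{-2\eps_j}\sum_{I'}Y'k^k\le W_j^7Y^{-\eps_j}.
\]
This proves \eqref{claim}. As $Y^{\eps_j}\ge W_j^{100}$, we obtain from \eqref{factor}
\[
\sum_{j=0}^J\int_{\Omega_j}|F|^2\ll\sum_{j=0}^J\frac\rho{W_j}\ll\frac\rho{L^2}.
\]

\smallskip
\emph{Step 4: the remaining points.} To prove \eqref{goal}, it remains to show that the points outside $\bigcup_j\Omega_j$ contribute $o(1)$. We may therefore fix $\psi$ and let constants depend on $s$ and $h$.

The function $f\psi$ is $\mu$ times a periodic function independent of $X$. By (D) and partial summation, $F(\psi,t)\ll(1+|t|)(\log X)^{-5}$. Hence the range $|t|\le(\log X)^3$ contributes $o(1)$.

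Let $E$ be the set of the remaining $t$. At each of them some block $I$ of level $J$ is large. For a given $I$ take $k=\lceil\log X/\log Y\rceil\le W_J^2+1$. Choose $1\le m_0\le s$ with $|\psi(m_0)|\ge1$. Lemma \ref{mean}(ii), with $b=1_{\{m_0\}}$ and $M=m_0/2$, gives $\int_{-T}^T|Q_I(\psi,t)|^{2k}dt\ll k^k$. So $I$ is large on a set of measure $\ll(XY)^{2/5}k^k=X^{2/5+o(1)}$. There are at most $\log X$ blocks, and so $|E|\le X^{2/5+o(1)}$.

For every block $I$ of level $J$ we have $X/Y=X^{1-o(1)}\ge|E|\sqrt T$. Thus (C) gives $\int_E|R_I(\psi,t)|^2dt\ll\log X$, and (E) gives $Q_I(\psi,t)\ll(\log X)^{-2}$ on $E$. Since $W_J^{14}=(\log X)^2$, \eqref{factor} yields
\[
\int_E|F(\psi,t)|^2dt\ll\frac1{W_J}+\frac1{\log X}=o(1).
\]
This proves \eqref{goal} and the theorem.\qed

\section{Proof of Theorem \ref{main}}\label{sec3}

We prove the following dual form of the estimate.

\begin{theorem}\label{dual}
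For $s\ge1$, $h\ge3$ and $P\in\mathbb R[x]$ of degree at most $d$,
\[
D(\mu\,e(P);s,h)\ll_d\frac s{\varphi(s)}\frac{\log\log h}{\log h}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{dual}]
Write $c(n)=\mu(n)e(P(n))$ and $B(n)=\frac1h\sum_{l=1}^hc(n+ls)$. For fixed $n$, the $s$ inner averages in \eqref{maineq} are $B(n-s+1),\dots,B(n)$ in some order. So the left side of \eqref{maineq} equals
\begin{equation}\label{S}
\limsup_{N\to\infty}\frac1N\sum_{n\le N}\Big|\frac1h\sum_{l=1}^hc(n+ls)\Big|.
\end{equation}
Choose a $1$-bounded $\theta$, supported in $[1,N]$, with $\theta B=|B|$ there. The sequence $u(n)=\frac1{2h}\sum_{l=1}^h\theta(n-ls)$ lies in $\cU(s,h)$, and $\sum_{n\le N}|B(n)|=2\sum_{n\le N+hs}c(n)u(n)$. Hence \eqref{S} is at most $2D(c;s,h)$.
\end{proof}

\subsection{The two cases}
In proving Theorem \ref{dual} we may assume that $d\ge2$ and that $h$ is large in terms of $d$. Write
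\[
P(x)=\sum_{j=0}^d\alpha_jx^j,\qquad L=\log h,\qquad Z=\lfloor h^{1/(32d^2)}\rfloor.
\]
We are in the \emph{major arc case} if for each $2\le j\le d$ there is a positive integer $q_j\le Z^{8d}$ with $q_js\alpha_j\in\mathbb Z$. Otherwise we are in the \emph{minor arc case}. Let $u\in\cU(s,h)$ and put $v(n)=u(n)e(P(n))$. All estimates below are uniform in $u$.

\subsection{The major arc case}
We have $q_2\cdots q_d\le h^{1/4}$. By Dirichlet's approximation theorem, this product has a positive multiple $q\le h^{1/2}$ such that $qs\alpha_1$ is within $h^{-1/4}$ of an integer. Since $qs$ divides $(n+qs)^j-n^j$,
\[
P(n+qs)-P(n)\equiv qs\alpha_1\pmod1.
\]
Therefore $|v(n+qs)-v(n)|\le q/h+2\pi h^{-1/4}\le h^{-1/5}$, that is, $v\in\cU(qs,h^{1/5})$. Theorem \ref{untwisted} gives
\begin{equation}\label{major}
D(\mu\,e(P);s,h)\le D(\mu;qs,h^{1/5})\ll\rho(qs,h^{1/5})\frac{\log L}L.
\end{equation}
Finally, $q$ has at most $L$ prime factors, so
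\[
\rho(qs,h^{1/5})\le\frac s{\varphi(s)}\Big(1-\frac5L\Big)^{-L}\ll\frac s{\varphi(s)}.
\]
This proves Theorem \ref{dual} in the major arc case.

\subsection{The minor arc case}
We need one more classical fact.

\smallskip
\noindent(F) If $G\in\mathbb R[x]$ has degree less than $d$, then $\lim_{N\to\infty}\frac1N\sum_{m\le N}e(G(m))$ exists. By Weyl's theorem it is zero if some nonconstant coefficient of $G$ is irrational. By Hua's bound for complete sums \cite[Theorem 7.1]{Vau} it is $O_d(r^{-1/d})$ if those coefficients are rational with least common denominator $r$.

\begin{lemma}\label{offdiag}
In the minor arc case, for distinct primes $p,p'\le Z$ and all large $N$,
\[
\sum_{m\le N/\max(p,p')}v(pm)\overline{v(p'm)}\ll_dNZ^{-2}.
\]
\end{lemma}

\begin{proof}
Suppose that $c,\Phi$ are $1$-bounded and $|\Phi(m+s)-\Phi(m)|\le\eta$ for all $m$. Replacing $m$ by $m+ks$ and averaging over $1\le k\le K$ gives, for $N'\le N$,
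\begin{equation}\label{shift}
\Big|\sum_{m\le N'}c(m)\Phi(m)\Big|\le\sum_{m\le N}\Big|\frac1K\sum_{k=1}^Kc(m+ks)\Big|+\eta KN+2Ks.
\end{equation}
Put $R(x)=P(px)-P(p'x)$, and take
\[
c(m)=e(R(m)),\qquad\Phi(m)=u(pm)\overline{u(p'm)},\qquad\eta=2Z/h,\qquad K=Z^4.
\]
Then $\eta K\le Z^{-2}$. Apply the Cauchy--Schwarz inequality on the right of \eqref{shift} and expand the square. The diagonal contributes $1/K=Z^{-4}$ to the mean square. So it suffices to show that, for $1\le k<K$, the mean value of $e(G(m))$ is $O_d(Z^{-4})$, where $G(x)=R(x+ks)-R(x)$.

By (F) we may assume that the nonconstant coefficients of $G$ are rational, with least common denominator $r$. Put $\beta_j=k(p^j-p'^j)s\alpha_j$. For $1\le i<d$, the coefficient of $x^i$ in $G$ is
\[
\sum_{j=i+1}^d\binom ji(ks)^{j-i-1}\beta_j.
\]
These linear forms in $\beta_2,\dots,\beta_d$ have a triangular integer matrix with diagonal $2,3,\dots,d$. Hence $d!\,r\beta_j\in\mathbb Z$ for all $2\le j\le d$. As we are in the minor arc case, some $j$ satisfies
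\[
Z^{8d}<d!\,rk\,|p^j-p'^j|\le d!\,rZ^{4+d}.
\]
Thus $r\gg_dZ^{4d}$, and (F) gives the required bound.
\end{proof}

Now let $\cP$ be the set of all primes in $(L^3,Z]$, and apply Lemma \ref{ramare} with $f=f^*=\mu$. By (A), the identity there holds for all but $O_d(N(\log L)/L)$ integers $n\le N$, when $N$ is large. Hence
\[
\Big|\sum_{n\le N}\mu(n)v(n)\Big|\le\sum_{m\le N/L^3}\Big|\sum_{\substack{p\in\cP\\ p\le N/m}}v(pm)\Big|+O_d\Big(N\frac{\log L}L\Big).
\]
By the Cauchy--Schwarz inequality and Lemma \ref{offdiag}, the square of the sum over $m$ is
\[
\ll_d\frac N{L^3}\Big(\sum_{p\in\cP}\frac Np+Z^2\cdot NZ^{-2}\Big)\ll\frac{N^2}{L^2}.
\]
So $D(\mu\,e(P);s,h)\ll_d(\log L)/L$ in the minor arc case. Theorem \ref{dual} is proved.\qed

\section{Proof of Theorem \ref{flows}}\label{sec4}

Fix $(x_1,x_2)\in X_1\times X_2$. By the Stone--Weierstrass theorem it is enough to treat functions $\gamma\otimes g$, where $\gamma$ is a character of $X_1$ and $g\in C(X_2)$ is $1$-bounded. Liu and Sarnak \cite[Sections 2.1 and 2.2]{LS} show that, since $T_1$ is affine and has zero entropy, there are $w\ge1$ and real polynomials $\phi_0,\dots,\phi_{w-1}$ with $\gamma(T_1^nx_1)=e(\phi_l(n))$ for all large $n\equiv l\,(w)$. We detect the class of $n$ by additive characters modulo $w$. It then suffices to prove that
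\begin{equation}\label{last}
\frac1N\sum_{n\le N}c(n)g(T_2^nx_2)\to0,\qquad c(n)=\mu(n)e(P(n)),
\end{equation}
for each $P\in\mathbb R[x]$.

Every sequence of values of $N$ tending to infinity has a subsequence along which $\frac1N\sum_{n\le N}\delta_{T_2^nx_2}$ converges to some $\nu\in\mathcal M(x_2;X_2,T_2)$. We need only prove \eqref{last} along such a subsequence. Fix integers $s\ge1$ and $h\ge3$. Replace $n$ by $n+ls$ and average over $1\le l\le h$. This bounds the modulus of the average in \eqref{last} by
\[
\frac1N\sum_{n\le N}\Big|\frac1h\sum_{l=1}^hc(n+ls)\Big|
+\frac1h\sum_{l=1}^h\frac1N\sum_{n\le N}|g\circ T_2^{ls}-g|(T_2^nx_2)+o(1).
\]
By Theorem \ref{main} in the form \eqref{S}, and the Cauchy--Schwarz inequality, the upper limit along the subsequence is
\begin{equation}\label{final}
\ll_{\deg P}\frac s{\varphi(s)}\frac{\log\log h}{\log h}
+\Big(\frac1h\sum_{l=1}^h\|g\circ T_2^{ls}-g\|_{L^2(\nu)}^2\Big)^{1/2}.
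\end{equation}
The first condition in \eqref{rigid} forces $h_j\to\infty$, so we may take $(s,h)=(s_j,h_j)$ for large $j$. Both terms in \eqref{final} then tend to zero.\qed

\begin{remark}
The factor $s/\varphi(s)$ enters only through \eqref{major}. Suppose that $\sum_{n\le N}\mu(n)\mu(n+k)=o(N)$ for every $k\ge1$. This two-point Chowla estimate is among the results announced in \cite{OA}, and nothing above depends on it. With it, \eqref{shift} gives $D(\mu;s,h)\le K^{-1/2}+K/h$ for every $K\ge1$ and every $s$. Section \ref{sec3} then yields \eqref{maineq}, and hence \eqref{final}, without the factor $s/\varphi(s)$. If $(X_2,\nu,T_2)$ is rigid, we can make the last term of \eqref{final} small by choosing $s$ after $h$. Under this supposition, then, \eqref{rigid} may be replaced by rigidity alone, as asked in \cite[Problem 1]{Wei}.
\end{remark}

\end{document}
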